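# Rank-based Pickands and CFG estimators without smoothness: the exact condition for weak convergence and the rate of linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest and Segers proved a functional central limit theorem for the rank-based Pickands and Capéraà–Fougères–Genest (CFG) estimators of a twice continuously differentiable bivariate Pickands function. We find the limit of both estimators for every extreme-value copula in every dimension, also for geometrically mixing data. For independent data, the functional limit theorem holds if and only if every bivariate margin is comonotone or has a differentiable Pickands function. We also determine, for independent data and up to logarithmic factors, the order of the linearization error for every extreme-value copula. Under the previously used hypotheses, this improves the error from $n^{-1/4+o(1)}$ to the optimal $n^{-1/2+o(1)}$.

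## 1. Setting and previous results

Let $d\ge2$ and let $\Delta$ be the unit simplex of $\mathbb R^d$, with vertices $e_j$. An extreme-value copula has the form
$$C(e^{-y_1},\dots,e^{-y_d})=e^{-\ell(y)},\qquad \ell(y)=\mathrm E\max_j y_jW_j,$$
where $W$ is a bounded nonnegative random vector with $\mathrm EW_j=1$. The function $\ell$ is convex on $\mathbb R^d$ and 1-Lipschitz in each coordinate. The Pickands function $A=\ell|_\Delta$ satisfies $1/d\le\max_jw_j\le A(w)\le1$.

The bivariate margins are $A_{jk}(t)=A((1-t)e_j+te_k)$. A *kink* of $A_{jk}$ is a point of $(0,1)$ where it is not differentiable. The pair $(j,k)$ is *comonotone* if these two coordinates coincide almost surely under $C$. This is equivalent to $A_{jk}(1/2)=1/2$, and to $A_{jk}(t)=\max(t,1-t)$ for all $t$.

The data are strictly stationary, with continuous margins and copula $C$. Only ranks are used, so we may assume the data are $U_1,\dots,U_n\sim C$. Let $G_n$ be their empirical distribution function, with margins $G_{nj}$. Put
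$$\alpha_n=\sqrt n(G_n-C),\qquad \hat U_{ij}=\frac n{n+1}G_{nj}(U_{ij}),\qquad \xi_w(u)=\min_{j:w_j>0}\frac{-\log u_j}{w_j}.$$
We treat both estimators together, using the following notation ($\gamma$ is Euler's constant).

| | $g(x)$ | $\Psi(x)$ | $m(w)$ |
|---|---|---|---|
| Pickands | $x$ | $1/x$ | $A(w)^2$ |
| CFG | $\log x$ | $e^{-\gamma-x}$ | $A(w)$ |

Let $f_w=g\circ\xi_w$ and $\theta(w)=\int f_w\,dC$. Then $A=\Psi(\theta)$ and $m=-\Psi'(\theta)$. Define
$$\hat\theta_n(w)=\frac1n\sum_{i=1}^nf_w(\hat U_i),\qquad \hat A_n=\Psi(\hat\theta_n),\qquad \mathbb A_n=\sqrt n(\hat A_n-A).$$
We write $\|\cdot\|$ for the supremum norm.

**Previous results.** Genest and Segers [9, Theorem 3.2] proved that $\mathbb A_n$ converges weakly in $\mathcal C(\Delta)$ to a centered Gaussian process for $d=2$, independent data and twice continuously differentiable $A$. Gudendorf and Segers [11] extended this to all $d$. They assume that the first and second partial derivatives of $C$ are continuous where the differentiated coordinates lie in $(0,1)$, and that
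$$\sup_u\ \max\{u_j(1-u_j),u_k(1-u_k)\}\,|\partial_j\partial_kC(u)|<\infty\quad\text{for all }j,k.\tag{1}$$
Berghaus, Bücher and Volgushev [1] extended it to geometrically strongly mixing data under the same condition; see also [2]. These are the most general results for these estimators that I know of. The proofs in [9, 11] linearize $\mathbb A_n$ through Stute's representation, which leaves a remainder
$$O\{n^{-1/4}(\log n)^{3/2}(\log\log n)^{1/4}\}.\tag{2}$$

There is related work on other statistics. Bücher, Dette and Volgushev [5] need only first derivatives for bivariate minimum-distance estimators whose weights suppress the boundary. Bücher, Segers and Volgushev [6] treat nonsmooth empirical copula processes in a topology weaker than the uniform one, and observe that non-Gaussian pointwise limits occur. The recent finite-sample linearizations of empirical tail dependence functions in [4] again have exponent $-1/4$.

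## 2. Results

### The limit for every extreme-value copula

Our only assumption on the serial dependence is the following.

**(H)** The process $\alpha_n$ converges weakly in $\ell^\infty([0,1]^d)$ to a centered Gaussian process $\alpha$ with continuous paths, and for some $\eta\in(0,1/2)$,
$$M_n:=\sup_{u,v}\frac{|\alpha_n(u)-\alpha_n(v)|}{(|u-v|+1/n)^\eta}=O_P(1).$$

This holds for every $C$ when the data are independent or geometrically strongly mixing. Indeed, [1, Proposition 4.4] gives the weak convergence, and shows that the supremum over $|u-v|\le\delta_n$ is $o_P(1)$ for every $\delta_n\to0$. Hence $M_n=O_P(\delta_n^{-\eta})$ for every $\delta_n\to0$, which implies $M_n=O_P(1)$.

Let $I_w=\{j:w_jW_j=\max_kw_kW_k>0\}$, and put
$$\ell'(w;b)=\mathrm E_W\max_{j\in I_w}b_jW_j,\qquad \dot\ell_j(w)=\mathrm E_W[W_j\mathbf 1\{j=\min I_w\}].$$
The event $I_w=\emptyset$ contributes zero. If $b_j=0$ whenever $w_j=0$, dominated convergence shows that $\ell'(w;b)$ is the one-sided derivative of $\ell$ at $xw$ in direction $b$, for any $x>0$. If $w_j>0$ and $\partial_j\ell(w)$ exists, it equals $\dot\ell_j(w)$.

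For a function $a$ on $[0,1]^d$, let $a_j(s)=a(1,\dots,s,\dots,1)$ and $b_j(x)=e^{xw_j}a_j(e^{-xw_j})$. Define
$$\mathcal D_w(a)=-m(w)\int_0^\infty\big\{a(e^{-xw})-e^{-xA(w)}\ell'(w;b(x))\big\}g'(x)\,dx.$$
Let $\mathcal L_w(a)$ be the linear functional obtained by replacing $\ell'(w;b)$ with $\sum_j\dot\ell_j(w)b_j$.

If $|a(u)|\le K\min(\min_ju_j,1-\min_ju_j)^\eta$, the expression in braces is $O(\min(x,e^{-x/d})^\eta)$, so both integrals converge. Such a bound holds for each path of $\alpha_n$ and, under (H), for almost every path of $\alpha$. Put
$$\mathbb A(w)=\mathcal D_w(\alpha),\qquad \mathbb L_n(w)=\mathcal L_w(\alpha_n),\qquad Z_j(s)=e^s\alpha_j(e^{-s})/s.$$
In the smooth case, $\mathcal L_w(\alpha)$ is the limit found in [9, 11, 1].

**Theorem 1.** *Let $C$ be any extreme-value copula and assume (H). The following hold for both estimators.*

**(a)** *$\|\mathbb A_n\|=O_P(1)$, and the finite-dimensional distributions of $\mathbb A_n$ converge to those of $\mathbb A$.*

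**(b)** *For each $w$, either $\mathbb A(w)=\mathcal L_w(\alpha)$ almost surely, or $\mathbb A(w)$ has positive mean and is not normal.*

**(c)** *$\mathbb A_n$ converges weakly in $\mathcal C(\Delta)$, to any limit, if and only if*

> **(N)** *for every $j<k$ and every kink $t$ of $A_{jk}$, almost surely $Z_j((1-t)x)=Z_k(tx)$ for all $x>0$.*

*The limit is then the centered Gaussian process $w\mapsto\mathcal L_w(\alpha)$.*

**(d)** *Condition (N) holds if, for every $j<k$, either $A_{jk}$ is differentiable on $(0,1)$ or $(j,k)$ is comonotone. For independent data this condition is also necessary.*

Thus the second-order assumptions of [9, 11, 1] can be deleted, and only bivariate margins matter. Parts (a) and (b) also cover Marshall–Olkin and max-linear models.

### The rate

Let $\varphi(t)=\sqrt{t(1-t)}$. The Ditzian–Totik modulus [7] of a convex function $B$ on $[0,1]$ is
$$\omega(B,h)=\sup\{B(t+\tau)-2B(t)+B(t-\tau):\ 0\le\tau\le h\varphi(t),\ t\pm\tau\in[0,1]\}.$$
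With an empty maximum equal to zero, set
$$r_n=\frac1n+\max_{(j,k)\text{ not comonotone}}\omega(A_{jk},n^{-1/2}).$$

**Theorem 2.** *Let the data be independent. The following hold for both estimators.*

**(a)** *There are $K,n_0$ depending only on $d$ such that, for every extreme-value copula and every $n\ge n_0$,*
$$\|\hat A_n-A-n^{-1/2}\mathbb L_n\|\le K(\log n)^4r_n$$
*with probability at least $1-Kn^{-2}$. The same bound holds for the expectation of the left side.*

**(b)** *For every extreme-value copula there is $c>0$ such that, for all large $n$,*
$$\|\mathrm E\hat A_n-A\|\ge c(\log n)^{-3}r_n.$$

The process $\mathbb L_n$ is a normalized sum of independent centered terms. So the maximal bias and the expected linearization error are both of order $r_n$, up to logarithmic factors. By (b), no centered approximation improves on (a) by more than such factors. I do not claim that the powers of $\log n$ are optimal.

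For example, if all $A_{jk}'$ are Hölder with exponent $\beta\in(0,1]$, then $r_n=O(n^{-(1+\beta)/2})$.

If all $A_{jk}'$ are absolutely continuous with $\varphi^2A_{jk}''$ bounded, then $r_n=O(1/n)$. This follows from
$$B(t+\tau)-2B(t)+B(t-\tau)=\int(\tau-|s-t|)_+\,B''(ds)\tag{3}$$
and the inequality $(\tau-|s-t|)_+\le\tau\varphi^2(s)/\varphi^2(t)$, which holds because $\varphi^2$ is concave. Condition (1) implies this boundedness (take $z=1$ in (15) below). By the Borel–Cantelli lemma, (2) therefore improves to
$$\|\mathbb A_n-\mathbb L_n\|=O\{n^{-1/2}(\log n)^4\}\quad\text{almost surely}.$$

## 3. Proof of Theorem 1

Let $\hat C_n$ be the empirical distribution function of the $\hat U_i$, and let $\mathbb C_n=\sqrt n(\hat C_n-C)$. Since $\xi_w(u)\ge x$ if and only if $u\le e^{-xw}$, we have, as in [9],
$$\sqrt n\{\hat\theta_n(w)-\theta(w)\}=\int_0^\infty\mathbb C_n(e^{-xw})g'(x)\,dx.\tag{4}$$
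The even part of $\mathcal D_w$ is
$$\mathcal N_w(a):=\frac{\mathcal D_w(a)+\mathcal D_w(-a)}2=\frac{m(w)}2\int_0^\infty e^{-xA(w)}\,\mathrm E_W\Big[\max_{I_w}b_jW_j-\min_{I_w}b_jW_j\Big]g'(x)\,dx.\tag{5}$$
It is nonnegative. If it vanishes, then $\mathcal D_w(a)=\mathcal L_w(a)$.

**Lemma 3.** *Consider deterministic samples in $(0,1)^d$, of sizes $n\to\infty$, with $\alpha_n\to a$ uniformly and $M_n$ bounded. Then:*

1. *$\|\mathbb A_n\|$ is bounded.*
2. *$\mathbb A_n(w)\to\mathcal D_w(a)$ for every $w$.*
3. *If $w_n\to w$ and $\mathcal N_w(a)=0$, then $\mathbb A_n(w_n)\to\mathcal D_w(a)$.*

*Proof.* Constants here may depend on $\sup M_n$. Note that $a$ is $\eta$-Hölder.

Given $u$, let $v_j$ be the largest $U_{ij}$ with $\hat U_{ij}\le u_j$, or $0$ if there is none. Then $\hat C_n(u)=G_n(v)$. The jumps of $G_{nj}$ are at most $M_nn^{-1/2-\eta}$, so $G_{nj}(v_j)=u_j+O(n^{-1/2-\eta})$. Hence, uniformly in $u$,
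$$\mathbb C_n(u)=\alpha_n(v)+\sqrt n\{C(v)-C(u)\},\qquad \sqrt n(v_j-u_j)=-\alpha_{nj}(v_j)+O(n^{-\eta}).\tag{6}$$
In particular, $|v-u|\le Kn^{-1/2}$.

*Domination.* Let $u=e^{-xw}$ and $\delta=\min(x,e^{-x/d})^{1/2}$. We claim that
$$|\mathbb C_n(u)|\le K\delta^\eta.\tag{7}$$
If $\delta^2<1/(n+1)$, then $\hat C_n(u)$ equals $1$ (for small $x$) or $0$ (for large $x$). In that case $|\mathbb C_n(u)|\le\sqrt n\,\delta^2\le\delta$.

Otherwise $|v-u|\le K\delta$, and there are two cases.

- Suppose $\delta^2=x$. Then $v$ is within $K\delta$ of $(1,\dots,1)$, where $\alpha_n$ vanishes. So $|\alpha_n(v)|$ and $\sqrt n|v-u|$ are at most $K\delta^\eta$. Since $C$ is Lipschitz, (7) follows.
- Suppose $\delta^2=e^{-x/d}$. Then $u_k,v_k\le K\delta$ for some $k$. As $\alpha_n$ vanishes when a coordinate is zero, $|\alpha_n(v)|\le K\delta^\eta$ and $\sqrt n|v_j-u_j|\le K(u_j+\delta)^\eta$. At any point $u'$ of the box spanned by $u$ and $v$, the slope of $C$ in coordinate $j$ is at most $\min\{1,C(u')/u_j'\}\le K\delta/(u_j+\delta)$. Multiplying these bounds gives (7).

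The bound (7) is integrable against $g'(x)\,dx$. By (4), $\sqrt n\|\hat\theta_n-\theta\|$ is bounded. This proves assertion 1 and shows that $\mathbb A_n=-m\sqrt n(\hat\theta_n-\theta)+o(1)$ uniformly.

*Limit of the integrand.* Fix $x>0$, let $w_n\to w$, and let $b=b(x)$ be computed from $a$ and $w$. For $u=e^{-xw_n}$, (6) gives $-\log v=xw_n+n^{-1/2}(b+o(1))$. Therefore
$$\mathbb C_n(e^{-xw_n})=a(e^{-xw})-e^{-xA(w)}\sqrt n\{\ell(xw_n+b/\sqrt n)-\ell(xw_n)\}+o(1).$$
If $w_n=w$, the difference quotient tends to $\ell'(w;b)$.

In general, for fixed $\tau>0$ and large $n$, convexity places the quotient between
$$\frac{\ell(xw_n)-\ell(xw_n-\tau b)}\tau\quad\text{and}\quad\frac{\ell(xw_n+\tau b)-\ell(xw_n)}\tau.$$
Its limit points thus lie in $[-\ell'(w;-b),\ell'(w;b)]$. If $\mathcal N_w(a)=0$, this interval is a single point for almost every $x$. Dominated convergence proves assertions 2 and 3. ∎

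**Part (a).** By (H), every subsequence has a further subsequence along which $(\alpha_n,M_n)$ converges weakly. The process $\mathbb A_n$ is a function of $\alpha_n$. Lemma 3 and the extended continuous mapping theorem [13, Theorem 1.11.1] give the finite-dimensional convergence. The bound (7), applied on the events where $M_n$ is bounded, gives $\|\mathbb A_n\|=O_P(1)$.

**Part (b).** If $j,k\in I_w$, then $w_jW_j=w_kW_k>0$. Also $b_j(x)/w_j=xZ_j(xw_j)$ when $a=\alpha$. By (5) and continuity, $\mathcal N_w(\alpha)=0$ if and only if
$$Z_j(xw_j)=Z_k(xw_k)\quad\text{for all }x>0\text{ and all }j,k\text{ with }\Pr(j,k\in I_w)>0.\tag{8}$$
If this holds almost surely, then $\mathbb A(w)=\mathcal L_w(\alpha)$ almost surely.

Otherwise, symmetry of $\alpha$ gives $\mathrm E\mathbb A(w)=\mathrm E\mathcal N_w(\alpha)>0$. By continuity there are a pair $j,k$ as in (8) and an interval $I$ with positive rational endpoints such that
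$$\int_Ie^{-xA(w)}\{b_j(x)/w_j-b_k(x)/w_k\}g'(x)\,dx$$
is not almost surely zero.

In the definition of $\mathcal D_w$, replace the maximum over $I_w$ by its term at a selected index. Select $j$ when $x\in I$ and $j,k\in I_w$, and select $\min I_w$ otherwise. This gives a random variable $Y\le\mathbb A(w)$. Selecting $k$ instead of $j$ gives $Y'\le\mathbb A(w)$. The pair $(Y,Y')$ is centered Gaussian, and $Y-Y'$ is a positive multiple of the last integral.

Two stochastically ordered normal laws have the same variance, as one sees by comparing both tails. If $\mathbb A(w)$ were normal, then $Y$, $Y'$ and $(Y+Y')/2$ would all have the same variance. That forces $Y=Y'$ almost surely, a contradiction.

**Part (c).** Differentiating $A_{jk}(t)=\mathrm E\max\{(1-t)W_j,tW_k\}$ gives
$$A_{jk}'(t+)-A_{jk}'(t-)=\mathrm E\big[(W_j+W_k)\mathbf 1\{(1-t)W_j=tW_k\}\big].$$
So for $j\neq k$, $\Pr(j,k\in I_w)>0$ implies that $w_k/(w_j+w_k)$ is a kink of $A_{jk}$. Conversely, if $t$ is a kink, this probability is positive for $w=(1-t)e_j+te_k$.

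Assume (N). There are only countably many kinks, so almost surely (8) holds for all $w$ simultaneously. Assertion 3 of Lemma 3 and compactness of $\Delta$ then give uniform convergence for the deterministic sequences in that lemma. The argument of part (a) yields weak convergence in $\mathcal C(\Delta)$ to $w\mapsto\mathcal L_w(\alpha)$.

Conversely, suppose $\mathbb A_n$ converges weakly in $\mathcal C(\Delta)$. By (a), the law of $\mathbb A(w)$ is then weakly continuous in $w$. On the edge $[e_j,e_k]$ this law is normal except possibly at kinks. Weak limits of normal laws are normal, so it is normal at the kinks too. By the proof of (b), (8) holds almost surely at these points. This is (N).

**Part (d).** A comonotone pair has the single kink $1/2$, and $Z_j=Z_k$. This proves sufficiency.

For independent data, put
$$\zeta_s(v)=\frac{e^s\mathbf 1\{v\le e^{-s}\}-1}{s}.$$
Then
$$\operatorname{var}\{Z_j(s)-Z_k(s')\}=\mathrm E\{\zeta_s(U_{1j})-\zeta_{s'}(U_{1k})\}^2.\tag{9}$$
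Suppose this vanishes. The only negative values of the two variables are $-1/s$ and $-1/s'$, so $s=s'$. The events $\{U_{1j}\le e^{-s}\}$ and $\{U_{1k}\le e^{-s}\}$ then agree almost surely, whence $A_{jk}(1/2)=1/2$. Thus (9) is strictly positive for every non-comonotone pair and all $s,s'>0$. Under (N), such a pair has no kink. ∎

## 4. An expansion uniform over all extreme-value copulas

From now on the data are independent, $L=\log n$, and $n\ge n_0(d)$. Until Section 5.2, all constants depend only on $d$. Let $P$ be the law of $U_1$ and $P_n$ the empirical measure.

We avoid Stute's representation by viewing the rank transformation as a stable learning algorithm. The tool is the following inequality of Bousquet, Klochkov and Zhivotovskiy [3, Corollary 8], which sharpens one of Feldman and Vondrák [8].

**Stability inequality.** *Let $V=(V_1,\dots,V_N)$ be independent with common law $Q$. Suppose $|h(u;v_1,\dots,v_N)|\le h_0$, and that changing one $v_i$ changes $h$ by at most $h_1$, uniformly in $u$. For $p\ge2$, with probability at least $1-e^{-p}$,*
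$$\Big|\sum_{i=1}^Nh(V_i;V)-N\int h(u;V)\,Q(du)\Big|\le K\{pNh_1\log(eN)+h_0\sqrt{Np}\},$$
*where $K$ is universal.*

The source assumes $h\ge0$, which is achieved by adding $h_0$.

### Preliminaries

Put $\rho(s)=\min(s,1-s)$ and $\rho(u)=\min_j\rho(u_j)$. Under $P$, the variable $\rho(u)$ has a density bounded by $2d$.

There is an event $\mathcal G$ of probability at least $1-Kn^{-2}$ on which, for all $i,j,s$ and a constant $K_1\geq1$,
$$|G_{nj}(s)-s|+\frac1n\le K_1\sqrt{\frac Ln\max\Big\{\rho(s),\frac Ln\Big\}},\qquad \|\alpha_n\|\le K\sqrt L,\qquad \rho(U_i)>n^{-4}.\tag{10}$$
The first two bounds follow from Bernstein's inequality on a grid of mesh $1/n$, a union bound and monotonicity. The third is a union bound.

Let $\delta_0=4K_1^2L/n$ and $\Omega=\{u:\rho(u)>\delta_0\}$. For $u\in\Omega$, let $F_j(u_j)$ be the point nearest to $\frac n{n+1}G_{nj}(u_j)$ in the interval with center $u_j$ and radius $K_1\sqrt{L\rho(u_j)/n}$. This radius is at most $\rho(u_j)/2$. Write $F(u)=(F_j(u_j))_j$. On $\mathcal G$, we have $F(U_i)=\hat U_i$ whenever $U_i\in\Omega$.

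Set
$$\lambda(s)=\log(-\log s),\qquad \psi(y)=g(e^y),\qquad y_j=\lambda(u_j)-\log w_j,$$
with $y_j=\infty$ if $w_j=0$. Then $f_w(u)=\psi(\min_jy_j)$, and $\psi$ is either the exponential or the identity.

We have $|\lambda'|\le K/\rho$ and $|\lambda''|\le K/\rho^2$. Also $|\lambda'(s')|\le K|\lambda'(s)|$ when $|s'-s|\le\rho(s)/2$. Moreover,
$$\rho(u)\le\xi_w(u)\le d\log(1/\rho(u)),\qquad 1/\xi_w(u)=\max_jw_j/(-\log u_j).$$
These facts give the following bounds.

- **(F1)** Both $|f_w(u)|$ and $\psi'(\min_jy_j)$ are at most $K\log(1/\rho(u))$.
- **(F2)** If $u\in\Omega$ and $|v_j-u_j|,|v_j'-u_j|\le\rho(u_j)/2$ for all $j$, then $|f_w(v)-f_w(v')|\le KL\max_j|v_j-v_j'|/\rho(u_j)$.
- **(F3)** If $\rho(u)\ge1/n$, then $|f_w(u)-f_{w'}(u)|\le KnL^2|w-w'|$.

Let $J$ be the smallest index minimizing $y_j$. For $u\in\Omega$, put $\varepsilon_j=\lambda(F_j(u_j))-\lambda(u_j)$. For every sample,
$$|\varepsilon_j|\le K|\lambda'(u_j)|\sqrt{L\rho(u_j)/n}\le K.\tag{11}$$
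Define
$$\kappa_w(u)=\psi(y_J+\varepsilon_J)-\psi\big(\min_j(y_j+\varepsilon_j)\big)\ge0,\qquad S_n(w)=\int_\Omega\kappa_w\,dP.$$
Thus $S_n$ records the effect of ranking on which coordinate attains the minimum.

**Proposition 4.** *With probability at least $1-Kn^{-2}$, and also in expectation,*
$$\|\hat A_n-A-n^{-1/2}\mathbb L_n-mS_n\|\le KL^4/n.$$

*Proof.* Let $H_w(u)=f_w(F(u))-f_w(u)$ on $\Omega$, and $H_w=0$ elsewhere.

*Step 1: stability on dyadic shells.* For $\delta\in\{1/2,1/4,\dots\}$ with $\delta>\delta_0$, let $T_\delta=\{\rho(u)\le\delta\}$. There are at most $KL$ shells $T_\delta\setminus T_{\delta/2}$, and they cover $\Omega$.

Fix $\delta$, and let $N$ count the observations in $T_\delta$. By Bernstein's inequality, outside an event of probability $n^{-3}$,
$$|N-nP(T_\delta)|\le K\sqrt{n\delta L},\qquad N\le Kn\delta.$$
Condition on which observations lie in $T_\delta$ and on the values of all the others. The $N$ observations in $T_\delta$ are then independent with law $Q=P(\cdot\mid T_\delta)$.

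Apply the stability inequality to $h=H_w\mathbf 1_{T_\delta\setminus T_{\delta/2}}$. Changing one observation changes each $F_j$ by at most $1/n$. By (F2), we may take
$$h_0=KL\sqrt{L/(n\delta)},\qquad h_1=KL/(n\delta).$$
With $p=(3d+3)L$, we get $|nP_nh-NQh|\le KL^3$. Furthermore,
$$|NQh-nPh|\le h_0|N-nP(T_\delta)|\le KL^2.$$

Take a union bound over the shells and over an $n^{-3}$-net of $\Delta$ with at most $Kn^{3d}$ points. Sum over the shells, and use (F3) between net points. With probability at least $1-Kn^{-2}$,
$$\sup_w|(P_n-P)H_w|\le KL^4/n.$$

On $\mathcal G$, at most $KL$ observations lie outside $\Omega$. By (F1), each has $|f_w(U_i)|+|f_w(\hat U_i)|\le KL$. So with probability at least $1-Kn^{-2}$, uniformly in $w$,
$$\hat\theta_n(w)-\theta(w)=(P_n-P)f_w+PH_w+O(L^4/n).\tag{12}$$

*Step 2: expansion of $PH_w$.* Put $X_j(u)=\lambda'(u_j)\{G_{nj}(u_j)-u_j\}$. On $\mathcal G$ and for $u\in\Omega$, Taylor's formula gives
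$$|\varepsilon_j-X_j|\le\frac{KL}{n\rho(u)},\qquad H_w=\psi'(y_J)X_J-\kappa_w+O\Big(\frac{L^2}{n\rho(u)}\Big).\tag{13}$$
The last error integrates over $\Omega$ to $O(L^3/n)$.

On $\mathcal G$, we have $|G_{nj}(s)-s|=\rho(s)$ when $\rho(s)\le n^{-4}$. With (10), this gives, for all $u$,
$$|X_j|\le K+\frac{KL}{n\max\{\rho(u),n^{-4}\}}.$$
By (F1) and the density bound for $\rho(u)$, it follows that $\int_{\Omega^c}\psi'(y_J)|X_J|\,dP\le KL^3/n$. Hence
$$PH_w=\int\psi'(y_J)X_J\,dP-S_n(w)+O(L^3/n).\tag{14}$$

*Step 3: the linear term.* We use de Haan's representation [12]. Let $(\Gamma_i)$ be a unit-rate Poisson process on $(0,\infty)$, marked with independent copies $W^{(i)}$ of $W$. The vector $(\min_i\Gamma_i/W_j^{(i)})_j$ has survival function $e^{-\ell}$, so it has the law of $-\log U_1$.

The points $\Gamma_i/\max_kw_kW_k^{(i)}$, each marked with its smallest maximizing index, form a Poisson process in which mark $j$ has rate $w_j\dot\ell_j(w)$. These rates sum to $A(w)$. The first point and its mark are $(\xi_w,J)$. Thus
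$$P(\xi_w\in dx,\ J=j)=w_j\dot\ell_j(w)e^{-xA(w)}\,dx.$$
On this event $u_j=e^{-xw_j}$ and $\psi'(y_J)=xg'(x)$. Therefore
$$\sqrt n\int\psi'(y_J)X_J\,dP=-\sum_j\dot\ell_j(w)\int_0^\infty e^{-xA(w)}e^{xw_j}\alpha_{nj}(e^{-xw_j})g'(x)\,dx.$$
Also $\sqrt n(P_n-P)f_w=\int_0^\infty\alpha_n(e^{-xw})g'(x)\,dx$. So (12) and (14) give
$$-m(\hat\theta_n-\theta)=n^{-1/2}\mathbb L_n+mS_n+O(L^4/n).$$

*Step 4: passage to $\hat A_n$.* There are almost surely no ties, so the error term in (6) is at most $n^{-1/2}$. Thus $\|\mathbb C_n\|\le K\sqrt L$ on $\mathcal G$. Use this bound in (4) for $1/(n+1)\le x\le d\log(n+1)$. Outside this range, use $|\mathbb C_n(e^{-xw})|\le\min(x,e^{-x/d})^{1/2}$ from the proof of (7).

We obtain $\|\hat\theta_n-\theta\|\le KL^{3/2}/\sqrt n$. Hence $\hat A_n-A=-m(\hat\theta_n-\theta)+O(L^3/n)$. This proves the probability bound.

*Step 5: expectation.* For every sample, $\hat A_n\le n+1$ and $S_n\le KL$. By Step 3, $n^{-1/2}\mathbb L_n(w)=P_n\chi_w$, where
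$$\chi_w(v)=-m(w)\Big[f_w(v)-\theta(w)+\int\psi'(y_J)\lambda'(u_J)\big(\mathbf 1\{v_J\le u_J\}-u_J\big)\,P(du)\Big].$$
We have $|\lambda'(u_j)(\mathbf 1\{v_j\le u_j\}-u_j)|\le K/\max\{\rho(u),\rho(v)\}$. With (F1), this gives $\sup_w|\chi_w(v)|\le K\log^2(1/\rho(v))$. Consequently $\mathrm E\|n^{-1/2}\mathbb L_n\|^2\le K$, and $\mathbb L_n$ is centered by Fubini's theorem. By Cauchy–Schwarz, the exceptional event contributes at most $K/n$ to the expectation. ∎

## 5. Proof of Theorem 2

Fix a pair $(j,k)$ and write $B=A_{jk}$. Its second derivative $B''$ is a positive measure on $(0,1)$ of mass at most 2. Introduce coordinates
$$(s_j,s_k)=(-\log u_j,-\log u_k)=(z(1-t),zt).$$
Under $P$, the law of $(z,t)$ is
$$e^{-zB(t)}\{z\mu(t)\nu(t)\,dt+\varphi^2(t)B''(dt)\}\,dz,\tag{15}$$
where $\mu=B-tB'$ and $\nu=B+(1-t)B'$ take values in $[0,1]$.

For smooth $B$ this goes back to [10]. In general, take the mixed distributional derivative of the survival function $e^{-zB(t)}$ on the open quadrant. Its derivative in $s_j$ is $-\mu(t)e^{-zB(t)}$. Now differentiate in $s_k$, using $d\mu=-tB''(dt)$ and $\partial t/\partial s_k=(1-t)/z$. Since $ds_j\,ds_k=z\,dz\,dt$, this gives (15).

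If $w_j,w_k>0$ and $t_0=w_k/(w_j+w_k)$, then
$$q(t):=|y_j-y_k|=|\operatorname{logit}t-\operatorname{logit}t_0|.$$
Here $\operatorname{logit}t=\log\{t/(1-t)\}$ has derivative $\varphi^{-2}$. The *logit-length* of an interval is the length of its image under this map.

### 5.1. Upper bound

By Proposition 4, it suffices to prove $\|S_n\|\le KL^4r_n$ almost surely. By (F1) and (11),
$$\kappa_w\le KL\sum_{j<k:\ w_jw_k>0}\big(|\varepsilon_j-\varepsilon_k|-|y_j-y_k|\big)_+.$$
A comonotone pair has $\varepsilon_j=\varepsilon_k$ $P$-almost everywhere and contributes nothing.

Fix any other pair and put $\sigma=1/(\sqrt n\,\varphi(t_0))$. By (11), its summand vanishes unless $q(t)\le K_0$, for a constant $K_0$. In that region $\varphi(t)\asymp\varphi(t_0)$.

Since $\rho(u_j)\le2u_js_j$, (11) also gives $\varepsilon_j^2\le KLe^{s_j}/(ns_j)$. Both $s_j$ and $s_k$ lie between $z\varphi^2(t)$ and $zB(t)$. Hence
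$$|\varepsilon_j-\varepsilon_k|^2\le\bar\varepsilon^2:=KL\sigma^2e^{zB(t)}/z.$$
We may assume $\bar\varepsilon\ge\sigma$, because $e^{z/2}\ge z$. Then
$$(\bar\varepsilon-q)_+\le\frac{\bar\varepsilon^2}{\bar\varepsilon+q}\le\frac{\bar\varepsilon^2}{\sigma+q}.$$

On $\Omega$ we have $1/n\le z\le2L$. Put $\pi(dt)=dt+\varphi^2(t)B''(dt)$. By (15), the pair contributes to $S_n(w)$ at most
$$KL^2\sigma^2\int_{1/n}^{2L}\frac{1+z}z\,dz\int_{q\le K_0}\frac{\pi(dt)}{\sigma+q}\ \le\ KL^3\sigma^2\int_{q\le K_0}\frac{\pi(dt)}{\sigma+q}.\tag{16}$$

If $\sigma\ge1$, use $\pi(q\le K_0)\le K\varphi^2(t_0)=K/(n\sigma^2)$. Then (16) is at most $KL^3/n$.

If $\sigma<1$, let $\tau=c\sigma\varphi^2(t_0)=c\varphi(t_0)/\sqrt n$. For a small constant $c$, this step is admissible in the definition of $\omega(B,n^{-1/2})$ at every $t$ with $q(t)\le K_0$. By (3),
$$\tau B''([t-\tau/2,t+\tau/2])\le2r_n.$$
An interval $I\subset\{q\le K_0\}$ of logit-length at most $\sigma$ has length at most $K\tau$. It is therefore covered by boundedly many such intervals. Since also $\sigma\tau=c/n$, we get $\sigma\pi(I)\le Kr_n$.

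Split the region into the sets $\{i\sigma\le q<(i+1)\sigma\}$, for $0\le i\le K_0/\sigma\le K\sqrt n$. Each consists of at most two such intervals. So (16) is at most
$$KL^3r_n\sum_{0\le i\le K\sqrt n}\frac1{i+1}\le KL^4r_n.$$
This proves (a).

### 5.2. Lower bound

Constants may now depend on $C$. Put $\beta_n=\|\mathrm E\hat A_n-A\|$. We prove that, for large $n$,
$$\beta_n\ge cL/n\qquad\text{and}\qquad\beta_n\ge cr_n-KL^4/n.\tag{17}$$
Together these give $r_n\le KL^3\beta_n$, which is (b).

*First inequality.* At a vertex of $\Delta$ the estimators are deterministic. For the Pickands estimator, Stirling's formula gives
$$\hat\theta_n(e_1)-\theta(e_1)=\frac1n\sum_{i=1}^n\log\frac{n+1}i-1=-\frac L{2n}+O(1/n).$$

For the CFG estimator, write $\lambda(s)=\log(1-s)+\lambda_0(s)$. By the preceding display, the first term contributes $L/(2n)+O(1/n)$. The function $\lambda_0$ is nonnegative and decreasing, so
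$$\int_{1/(n+1)}^1\lambda_0\le\frac1{n+1}\sum_{i=1}^n\lambda_0\Big(\frac i{n+1}\Big)\le\int_0^1\lambda_0.$$
Since $\lambda_0(s)\sim\log\log(1/s)$ at zero, it contributes $O(n^{-1}\log L)$. For both estimators, therefore, $|\hat A_n(e_1)-1|\sim L/(2n)$.

*Second inequality.* It suffices to consider a non-comonotone pair with $\omega:=\omega(B,n^{-1/2})\ge L^4/n$, and to show $\beta_n\ge c\omega-KL^4/n$. On an edge of $\Delta$ the estimator is the bivariate estimator, so we may take $d=2$. By Proposition 4 and $\mathrm E\mathbb L_n=0$, it is enough to find $w$ with $\mathrm ES_n(w)\ge c\omega$.

We first bound the fluctuation of $X=X_1(u)-X_2(u)$ from below, for fixed $u$ with $z\in[1,2]$. This variable is the average of $n$ independent copies of the centered variable
$$Y=\zeta_{zt}(U_{12})-\zeta_{z(1-t)}(U_{11}).$$
Uniformly in $z\in[1,2]$ and $t\in(0,1)$,
$$|Y|\le K\varphi^{-2}(t),\qquad c\le\varphi^2(t)\,\mathrm EY^2\le K.$$
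The upper bounds follow from the definition of $\zeta_s$ and from $\mathrm E\zeta_s^2=(e^s-1)/s^2$. The same formula and the triangle inequality in $L^2$ give the lower bound for $t$ near 0 or 1. On the remaining compact set, $\mathrm EY^2$ is continuous, and it is positive by the argument after (9).

Suppose $\sigma_t:=1/(\sqrt n\,\varphi(t))\le1$. Then $\mathrm EX^2\asymp\sigma_t^2$ and $\mathrm EX^4\le K(\sigma_t^4+\sigma_t^6)\le K\sigma_t^4$. Hölder's inequality and $\mathrm EX=0$ give
$$\mathrm E(\pm X)_+=\tfrac12\mathrm E|X|\ge\frac{(\mathrm EX^2)^{3/2}}{2(\mathrm EX^4)^{1/2}}\ge c\sigma_t.\tag{18}$$

By (3), there are $t_*$ and $\tau\le\varphi(t_*)/\sqrt n$ such that $I_*=(t_*-\tau,t_*+\tau)\subset(0,1)$ satisfies $\tau B''(I_*)\ge\omega/2$. Let $\sigma=\sigma_{t_*}$, so that
$$\tau\le\sigma\varphi^2(t_*)=1/(n\sigma).$$
Since $B''$ has mass at most 2 and $\omega\ge L^4/n$, we have $\sigma\le4L^{-4}$. It follows that $\varphi\asymp\varphi(t_*)$ on $I_*$, and that $I_*$ has logit-length at most $K\sigma$. By (18), there is a constant $c_1\in(0,1)$ with $\mathrm E(\pm X)_+\ge2c_1\sigma$ for $t\in I_*$ and $z\in[1,2]$.

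Divide $I_*$ into boundedly many intervals of logit-length at most $c_1\sigma$. One of them, $I$, satisfies
$$\sigma\varphi^2(t_*)B''(I)\ge c\omega.$$
Choose $t_0\in I$ and $w=(1-t_0,t_0)$.

Consider any $u$ with $t\in I$ and $z\in[1,2]$. Then $q(t)\le c_1\sigma$. Also $\rho(u)\asymp\varphi^2(t_*)\ge cL^8/n$, so $u\in\Omega$. The numbers $y_j+\varepsilon_j$ are bounded, so $\psi'$ is bounded below between them. Consequently
$$\kappa_w(u)\ge c\big(\pm(\varepsilon_1-\varepsilon_2)-q(t)\big)_+,$$
where the sign is determined by $J$ and does not depend on the sample.

On $\mathcal G$, (13) gives $\varepsilon_1-\varepsilon_2=X+O(L\sigma^2)=X+o(\sigma)$. By Cauchy–Schwarz, $\mathrm E|X|\mathbf 1_{\mathcal G^c}=o(\sigma)$. Thus, uniformly over these $u$,
$$\mathrm E\kappa_w(u)\ge c\{2c_1-c_1-o(1)\}\sigma.$$
By (15), these $u$ form a set of $P$-measure at least $c\varphi^2(t_*)B''(I)$. Since $\kappa_w\ge0$ everywhere on $\Omega$,
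$$\mathrm ES_n(w)\ge c\sigma\varphi^2(t_*)B''(I)\ge c\omega.$$
This proves (17) and completes the proof of Theorem 2. ∎

## References

1. B. Berghaus, A. Bücher and S. Volgushev. Weak convergence of the empirical copula process with respect to weighted metrics. *Bernoulli* 23 (2017). arXiv:1411.5888.
2. B. Berghaus and J. Segers. Weak convergence of the weighted empirical beta copula process. *J. Multivariate Anal.* 166 (2018). arXiv:1705.06924.
3. O. Bousquet, Y. Klochkov and N. Zhivotovskiy. Sharper bounds for uniformly stable algorithms. *COLT* (2020). arXiv:1910.07833.
4. A. Bücher, Y. Choi, K. Effertz and S. Volgushev. Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585 (2026).
5. A. Bücher, H. Dette and S. Volgushev. New estimators of the Pickands dependence function and a test for extreme-value dependence. *Ann. Statist.* 39 (2011), 1963–2006.
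6. A. Bücher, J. Segers and S. Volgushev. When uniform weak convergence fails: empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* 42 (2014). arXiv:1305.6408.
7. Z. Ditzian and V. Totik. *Moduli of Smoothness*. Springer, 1987.
8. V. Feldman and J. Vondrák. High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. *COLT* (2019).
9. C. Genest and J. Segers. Rank-based inference for bivariate extreme-value copulas. *Ann. Statist.* 37 (2009), 2990–3022.
10. K. Ghoudi, A. Khoudraji and L.-P. Rivest. Propriétés statistiques des copules de valeurs extrêmes bidimensionnelles. *Canad. J. Statist.* 26 (1998).
11. G. Gudendorf and J. Segers. Nonparametric estimation of multivariate extreme-value copulas. *J. Statist. Plann. Inference* 142 (2012). arXiv:1107.2410.
12. L. de Haan. A spectral representation for max-stable processes. *Ann. Probab.* 12 (1984).
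13. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
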